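\documentclass[a4paper,11pt]{article}

\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}

\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}
\newtheorem{ex}[thm]{Example}

\newcommand{\tp}{\mathrm{top}}
\newcommand{\bt}{\mathrm{bot}}
\newcommand{\id}{\mathrm{id}}

\title{From diagram groups to Thompson's groups along threads}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
We give a short and elementary proof of a theorem of Genevois: every braided (resp. planar, annular) diagram group maps to Thompson's group $V$ (resp. $F$, $T$) with a kernel that embeds into a right-angled Artin group. The proof writes down one Artin generator for each transistor of a diagram, in such a way that two letters can cancel only if their transistors form a dipole.
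\end{abstract}

\tableofcontents

\section{Introduction}

Guba and Sapir \cite{GS97} attach three groups to a semigroup presentation and a baseword: a planar, an annular and a braided diagram group. (The last one is now often called \emph{symmetric}; see the survey \cite{Gen25}.) The presentation $\langle a \mid a=a^2 \rangle$ gives Thompson's groups $F$, $T$ and $V$. Other presentations give Higman's groups, Houghton's groups \cite{FH}, and all finitely generated right-angled Artin groups \cite{BGN}. The subject of this article is the following theorem of Genevois \cite[Theorem~1.1]{Gen19}, according to which subgroups of Thompson's groups and of right-angled Artin groups suffice to build every diagram group.

\begin{thm}\label{thm:intro}
Let $D$ be a braided (resp. planar, annular) diagram group. There is a short exact sequence
$$1 \to R \to D \to S \to 1$$
in which $R$ embeds into a right-angled Artin group and $S$ is a subgroup of $V$ (resp. $F$, $T$).
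\end{thm}

As in \cite{Gen19}, the presentation may have any cardinality, and right-angled Artin groups need not be finitely generated.

We know of two earlier proofs. The planar case is due to Guba and Sapir \cite{GS06}, who use a universal diagram group, universal $2$-covers of directed $2$-complexes, and diagram products. For the general case, Genevois introduces picture products, embeds $D$ into one of them, constructs a quasi-median graph on which this product acts, computes the rotative stabilisers of its linear hyperplanes, and concludes with a ping-pong argument. In both proofs, $D$ is first placed inside a larger group, which is then recognised as a semidirect product of a right-angled Artin group with a Thompson's group. We show that the larger group, and all the work needed to understand it, can be dispensed with: a suitable semidirect product and an embedding into it can be written down directly.

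\begin{thm}\label{thm:introembedding}
Let $\mathcal{P}=\langle \Sigma \mid \mathcal{R} \rangle$ be a semigroup presentation. Let $\Gamma$ be the graph whose vertices are the pairs $(r,f)$, with $r \in \mathcal{R}$ and $f : [0,1) \to [0,1)$ a dyadic injection, two pairs being adjacent when their maps have disjoint images. Every braided (resp. planar, annular) diagram group over $\mathcal{P}$ embeds into $A(\Gamma) \rtimes V$ (resp. $A(\Gamma) \rtimes F$, $A(\Gamma) \rtimes T$), where $V$ acts on the right-angled Artin group $A(\Gamma)$ by $g \cdot (r,f)=(r,gf)$.
\end{thm}

The idea is to regard each wire as a bundle of threads indexed by $[0,1)$. A transistor lays its incoming bundles side by side, and cuts the result into its outgoing bundles. Following the threads from the bottom of a diagram up to its top gives an element of $V$. Following them up from a transistor gives an injection $[0,1) \to [0,1)$, hence a vertex of $\Gamma$, and so the transistors spell a word in $A(\Gamma)$. If two letters of this word cancel, then the same threads run through two transistors, in the same order, and meet nothing in between. Such a pair is a dipole. The only input from group theory is the standard description of cancellation in right-angled Artin groups.

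Several ingredients have precedents. For planar diagrams, our map to $F$ is one of the representations by transition functions of \cite[Section~4]{GS06}, and Tarocchi \cite{Tar} observes that these representations extend to braided diagrams. The graph $\Gamma$ plays the role of the independence graph of \cite{GS06} and of the graph of transverse hyperplanes of \cite{Gen19}; the idea of recording the relation applied at each transistor is also in \cite{Gen19}. Encoding moves by generators which commute when their supports are disjoint is how Crisp and Wiest \cite{CW} treat graph braid groups. The same principle underlies special cube complexes \cite{HW} and their application to certain planar diagram groups \cite{Gen18}, and Mostovoy \cite{Mos} uses a version twisted by permutations for cactus groups. Our contribution is to label each transistor by the parametrised family of threads crossing it, which makes this principle work for all diagram groups.

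Section~\ref{section:diagrams} recalls the definitions. Section~\ref{section:threads} contains the proof of Theorem~\ref{thm:introembedding}, from which Theorem~\ref{thm:intro} is read off in Section~\ref{section:applications}. The fact about right-angled Artin groups is derived from Britton's lemma in the appendix.

\section{Diagram groups}\label{section:diagrams}

\subsection{Thompson's groups}

Set $I=[0,1)$. Call a map $I \to I$ \emph{dyadic} if $I$ can be cut into finitely many intervals $[p,q)$, with $p,q \in \mathbb{Z}[1/2]$, on each of which the map has the form $t \mapsto 2^kt+d$ with $k \in \mathbb{Z}$ and $d \in \mathbb{Z}[1/2]$. Dyadic maps are closed under composition, which we write from right to left. Thompson's group $V$ consists of the dyadic bijections of $I$. Those which preserve the linear order of $I$ form $F$, and those which preserve its cyclic order form $T$. See \cite{CFP}.

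\subsection{Braided diagrams}

Throughout, $\mathcal{P}=\langle \Sigma \mid \mathcal{R} \rangle$ is a semigroup presentation and $w \in \Sigma^+$ is a baseword. Both sides of a relation are non-empty words and, as usual, $u=v$ and $v=u$ never both belong to $\mathcal{R}$. We use the diagrams of \cite{GS97, Far, Gen19}, described by their combinatorial data. The symbols $\top$ and $\bot$ stand for the top and bottom sides of the frame.

\begin{definition}
A \emph{braided diagram} over $\mathcal{P}$ is a finite oriented graph without oriented cycles, multiple edges being allowed. Its edges, the \emph{wires}, are labelled by letters of $\Sigma$. Its vertices, the \emph{nodes}, are a source $\top$, a sink $\bot$, and the \emph{transistors}. At each node, the incoming wires are ordered from left to right, and so are the outgoing wires. At a transistor $x$ they spell two words, $\tp(x)$ and $\bt(x)$ respectively, and $\mathcal{R}$ is required to contain either $\tp(x)=\bt(x)$ or $\bt(x)=\tp(x)$. We denote this relation by $r_x$, and set $\varepsilon_x=1$ in the first case and $\varepsilon_x=-1$ in the second.
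\end{definition}

We only consider \emph{$(w,w)$-diagrams}, in which the wires leaving $\top$ and the wires entering $\bot$ both spell $w$. To form the \emph{concatenation} $\Delta_1 \circ \Delta_2$, delete the sink of $\Delta_1$ and the source of $\Delta_2$, and splice the $i$th wire entering the former to the $i$th wire leaving the latter, for every $i$.

A pair of transistors $(x,y)$ is a \emph{dipole} if $\bt(x)=\tp(y)$, if $\tp(x)=\bt(y)$, and if the $i$th wire leaving $x$ is the $i$th wire entering $y$ for every $i$. To \emph{reduce} it, delete $x$, $y$ and the wires between them, and splice the $i$th wire entering $x$ to the $i$th wire leaving $y$, for every $i$.

\begin{definition}
The \emph{braided diagram group} $D_b(\mathcal{P},w)$ consists of the $(w,w)$-diagrams, up to reduction and insertion of dipoles, multiplied by concatenation.
\end{definition}

Its identity is the diagram whose $i$th wire leaving $\top$ is also the $i$th wire entering $\bot$, for every $i$. Since a reduction removes transistors, every element has a representative without dipoles.

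\subsection{Planar and annular diagrams}

A diagram is \emph{planar} if it can be drawn without crossings in a rectangle with top side $\top$ and bottom side $\bot$. Here a transistor is drawn as a small rectangle, which its wires enter through the top and leave through the bottom, and the left-to-right orders on the nodes must all agree with the orientation of the surface. A diagram is \emph{annular} if it has such a drawing in an annulus, where $\top$ and $\bot$ are the inner and outer circles, each read counterclockwise from a basepoint. The elements of $D_b(\mathcal{P},w)$ represented by planar (resp. annular) diagrams form the \emph{planar diagram group} $D(\mathcal{P},w)$ (resp. the \emph{annular diagram group} $D_a(\mathcal{P},w)$).

\section{Threads}\label{section:threads}

\subsection{Threads and charts}

For $n \geq 1$, cut $I$ at the points $1-2^{-k}$, $1 \leq k<n$, into half-open intervals $I_{n,1}< \dots < I_{n,n}$. Let $\Delta$ be a diagram, and let $e$ be a wire from a node $x$ to a node $y$. Say that $e$ is the $i$th of the $m$ wires leaving $x$ and the $j$th of the $n$ wires entering $y$. Let
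$$\alpha_e : I \to I_{m,i} \quad \text{and} \quad \beta_e : I \to I_{n,j}$$
be the increasing affine bijections. On the set $\{\text{nodes}\} \times I$, the wire $e$ defines the \emph{arrows}
$$(x,\alpha_e(t)) \longrightarrow (y,\beta_e(t)), \qquad t \in I.$$
Exactly one arrow leaves each point $(x,t)$ with $x \neq \bot$, and exactly one enters each point $(x,t)$ with $x \neq \top$. As $\Delta$ is finite and has no oriented cycle, the arrows form disjoint paths from $\{\top\} \times I$ to $\{\bot\} \times I$. These paths cover all the points, and each of them visits a given node at most once.

\begin{definition}
These paths are the \emph{threads} of $\Delta$. The \emph{chart} of a node $x$ is the map $f_x : I \to I$ such that the thread through $(x,t)$ starts at $(\top,f_x(t))$.
\end{definition}

Thus charts are injective, $f_\bot$ is bijective, and two charts have disjoint images if and only if no thread visits both nodes. Moreover,
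\begin{equation}\label{eq:chart}
f_\top = \id, \qquad f_y \beta_e = f_x \alpha_e \quad \text{for every wire $e$ from $x$ to $y$.}
\end{equation}
By induction from the top, all the charts are therefore dyadic. In particular,
$$\pi(\Delta) := f_\bot \in V.$$

\subsection{The embedding}

The \emph{right-angled Artin group} $A(\Gamma)$ of a simplicial graph $\Gamma$ has the vertices of $\Gamma$ as generators, and its defining relations say that adjacent vertices commute. A \emph{cancelling pair} in a word consists of the two end letters of a subword $z^{\varepsilon} u z^{-\varepsilon}$, where $z$ is a vertex, $\varepsilon=\pm 1$, and every vertex occurring in the possibly empty word $u$ is adjacent to $z$. The following fact is classical (see \cite{Gre}); the appendix gives a short proof.

\begin{lemma}\label{lem:raag}
A non-empty word which is trivial in $A(\Gamma)$ contains a cancelling pair.
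\end{lemma}

Now let $\Gamma$ be the graph of Theorem~\ref{thm:introembedding}. The formula $g \cdot (r,f)=(r,gf)$ defines an action of $V$ on $\Gamma$, since bijections preserve disjointness. So we may form $A(\Gamma) \rtimes V$, with product $(a,g)(b,h)=(a \, (g \cdot b),gh)$.

A \emph{listing} of a diagram $\Delta$ is an enumeration $x_1, \ldots, x_k$ of its transistors in which $x$ precedes $y$ whenever a wire runs from $x$ to $y$. Listings exist because there is no oriented cycle, and every thread meets its transistors in the order of the listing. The \emph{word} of the listing is
$$(r_{x_1},f_{x_1})^{\varepsilon_{x_1}} \cdots (r_{x_k},f_{x_k})^{\varepsilon_{x_k}}.$$
If two listings put two transistors in opposite orders, then no thread visits both transistors, so their letters commute. Hence the element $\omega(\Delta) \in A(\Gamma)$ represented by this word does not depend on the listing.

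\begin{ex}
Let $r$ be the relation $a=a^2$, and let $\Delta$ be the $(a,a)$-diagram which splits a wire in two, exchanges the two wires, and merges them. Its transistors have charts $\id$ and $\rho : t \mapsto t+1/2 \bmod 1$. So $\omega(\Delta)=(r,\id)(r,\rho)^{-1}$ and $\pi(\Delta)=\rho$. Both transistors are visited by all the threads, but the charts detect that they do not form a dipole.
\end{ex}

\begin{thm}\label{thm:embedding}
The map $\Phi : \Delta \mapsto (\omega(\Delta),\pi(\Delta))$ induces an injective morphism $D_b(\mathcal{P},w) \to A(\Gamma) \rtimes V$.
\end{thm}

The heart of the proof is the next observation.

\begin{lemma}\label{lem:dipole}
If the word of a listing contains a cancelling pair, then the two corresponding transistors form a dipole.
\end{lemma}

\begin{proof}
Call them $x$ and $y$, with $x$ listed first. Their letters are mutually inverse, so $\bt(x)=\tp(y)$, $\tp(x)=\bt(y)$ and $f_x=f_y$. By the last equality, $(x,t)$ and $(y,t)$ lie on the same thread for every $t \in I$. A transistor listed between $x$ and $y$ shares no thread with $x$, by the definition of adjacency in $\Gamma$. Therefore $(x,t) \to (y,t)$ is a single arrow. Let $n$ be the length of $\bt(x)=\tp(y)$, let $1 \leq i \leq n$, and take $t \in I_{n,i}$. The wire defining this arrow is both the $i$th wire leaving $x$ and the $i$th wire entering $y$.
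\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:embedding}]
When a wire $e$ is spliced to a wire $e'$, in a reduction or in a concatenation, we have $\beta_e=\alpha_{e'}$, and the two maps attached to the new wire are $\alpha_e$ and $\beta_{e'}$. This determines the effect of both operations on threads.

\medskip \noindent
\emph{Reduction.} Let $(x,y)$ be a dipole. Each wire $e$ from $x$ to $y$ satisfies $\alpha_e=\beta_e$, so $(x,t) \to (y,t)$ is an arrow for every $t$. Hence $f_x=f_y$, and the letters of $x$ and $y$ are mutually inverse. Reducing the dipole just erases the points $(x,t)$ and $(y,t)$ from the threads, so the other charts, including $f_\bot$, do not change. All the wires entering $y$ come from $x$, so in any listing we may move $y$ up to the place immediately after $x$. Deleting these two consecutive terms gives a listing of the new diagram, whose word represents the same element. Thus $\Phi$ is well defined on $D_b(\mathcal{P},w)$.

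\medskip \noindent
\emph{Concatenation.} The threads of $\Delta_1 \circ \Delta_2$ are obtained by joining, for each $t$, the thread of $\Delta_1$ ending at $(\bot,t)$ to the thread of $\Delta_2$ starting at $(\top,t)$. So the transistors of $\Delta_1$ keep their charts, while the chart $f$ of a transistor or of the sink of $\Delta_2$ becomes $\pi(\Delta_1)f$. Listing $\Delta_1$ before $\Delta_2$, we get
$$\Phi(\Delta_1 \circ \Delta_2)= \big( \omega(\Delta_1) \, (\pi(\Delta_1) \cdot \omega(\Delta_2)), \ \pi(\Delta_1)\pi(\Delta_2) \big) = \Phi(\Delta_1) \Phi(\Delta_2).$$

\noindent
\emph{Injectivity.} Represent an element of the kernel by a diagram $\Delta$ without dipoles. Since $\omega(\Delta)=1$, Lemmas~\ref{lem:raag} and~\ref{lem:dipole} show that $\Delta$ has no transistor. So every wire $e$ runs from $\top$ to $\bot$. Since $\pi(\Delta)=\id$, equation \eqref{eq:chart} gives $\alpha_e=\beta_e$, which means that $e$ has the same position at both ends. Hence $\Delta$ is the identity.
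\end{proof}

\subsection{The planar and annular cases}

The following proposition completes the proof of Theorem~\ref{thm:introembedding}.

\begin{prop}\label{prop:planar}
If $\Delta$ is planar (resp. annular), then $\pi(\Delta)$ lies in $F$ (resp. $T$).
\end{prop}

\begin{proof}
Fix a drawing of $\Delta$ and any three threads. Draw those which use a wire $e$ as disjoint arcs parallel to $e$, ordered from left to right by the parameters $t$ of their arrows $(x,\alpha_e(t)) \to (y,\beta_e(t))$. Left and right agree at the two ends of $e$, because the drawing respects the orientations. The maps $\alpha_e$, $\beta_e$ are increasing and $I_{n,1}< \dots <I_{n,n}$, so the arcs entering a node $x$ are ordered like the second coordinates of the points at which their threads visit $x$. The same holds for the arcs leaving $x$. They can therefore be joined up inside each transistor without crossings.

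Our threads are now disjoint arcs from $\top$ to $\bot$. Disjoint arcs across a rectangle (resp. an annulus) meet its two sides in the same linear (resp. cyclic) order. As the thread ending at $(\bot,t)$ starts at $(\top,\pi(\Delta)(t))$, the map $\pi(\Delta)$ preserves this order.
\end{proof}

\section{Applications}\label{section:applications}

\begin{proof}[Proof of Theorem~\ref{thm:intro}]
Let $D$ be $D_b(\mathcal{P},w)$ (resp. $D(\mathcal{P},w)$, $D_a(\mathcal{P},w)$). By Theorem~\ref{thm:embedding} and Proposition~\ref{prop:planar}, $\pi$ is a morphism from $D$ to $V$ (resp. $F$, $T$). Let $S$ be its image and $R$ its kernel. The injective morphism $\Phi$ sends $R$ into $A(\Gamma)$.
\end{proof}

For completeness, we deduce two of Genevois's criteria \cite[Section~5]{Gen19}. He uses them to embed Higman's groups, groups of quasi-automorphisms and generalised Houghton's groups into $V$.

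\begin{cor}
Let $H$ be a subgroup of a braided (resp. planar, annular) diagram group. Assume that $H$ is simple, or that no non-trivial normal subgroup of $H$ is torsion-free. Then $\pi$ embeds $H$ into $V$ (resp. $F$, $T$).
\end{cor}

\begin{proof}
Right-angled Artin groups are torsion-free and residually finite (see \cite{Gre}; for an infinite graph, retract onto finite induced subgraphs). So the normal subgroup $H \cap \ker \pi$ of $H$ has both properties. In particular it is not a non-trivial simple group, and either assumption forces it to be trivial.
\end{proof}

\appendix

\section{About words in right-angled Artin groups}

We use Britton's lemma \cite[Chapter~IV, Section~2]{LS} in the following form. Let $C$ be a subgroup of a group $B$, and let $G=\langle B,z \mid zc=cz, \ c \in C \rangle$. If a word in $z$ and generators of $B$ involves $z$ and represents an element of $B$, then it has a subword $z^{\varepsilon} u z^{-\varepsilon}$, with $\varepsilon=\pm1$, in which $u$ represents an element of $C$.

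\begin{proof}[Proof of Lemma~\ref{lem:raag}]
We prove by induction on length that, for every set of vertices $\Lambda$, a word which represents an element of $\langle \Lambda \rangle$ and involves a vertex $z \notin \Lambda$ contains a cancelling pair. The lemma is the case $\Lambda=\emptyset$.

Let $L$ be the set of neighbours of $z$. By its presentation, $A(\Gamma)$ is a group $G$ as above, with $B=A(\Gamma \setminus \{z\})$ and $C=\langle L \rangle$. So our word has a subword $z^{\varepsilon} u z^{-\varepsilon}$ in which $u$ represents an element of $\langle L \rangle$. If $u$ only involves vertices of $L$, this is a cancelling pair. Otherwise, the induction hypothesis applies to $u$ and $L$.
\end{proof}

\addcontentsline{toc}{section}{References}

{\footnotesize
\begin{thebibliography}{BGN23}

\bibitem[BGN23]{BGN} P.~Bellingeri, A.~Genevois, and N.~Nanda. Right-angled Artin groups are symmetric diagram groups. arXiv:2305.11810, 2023.

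\bibitem[CFP96]{CFP} J.~Cannon, W.~Floyd, and W.~Parry. Introductory notes on Richard Thompson's groups. \emph{Enseign. Math.}, 42:215--256, 1996.

\bibitem[CW04]{CW} J.~Crisp and B.~Wiest. Embeddings of graph braid and surface groups in right-angled Artin groups and braid groups. \emph{Algebr. Geom. Topol.}, 4:439--472, 2004.

\bibitem[Far05]{Far} D.~Farley. Actions of picture groups on CAT(0) cubical complexes. \emph{Geom. Dedicata}, 110:221--242, 2005.

\bibitem[FH14]{FH} D.~Farley and B.~Hughes. Braided diagram groups and local similarity groups. arXiv:1406.4587, 2014.

\bibitem[Gen18]{Gen18} A.~Genevois. Hyperplanes of Squier's cube complexes. \emph{Algebr. Geom. Topol.}, 18, 2018. arXiv:1507.01667.

\bibitem[Gen19]{Gen19} A.~Genevois. Embeddings into Thompson's groups from quasi-median geometry. \emph{Groups Geom. Dyn.}, 13(4):1457--1510, 2019. arXiv:1709.03888.

\bibitem[Gen25]{Gen25} A.~Genevois. An introduction to diagram groups. \emph{J. Comb. Algebra}, 9:31--119, 2025.

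\bibitem[Gre90]{Gre} E.~Green. \emph{Graph products of groups}. PhD thesis, University of Leeds, 1990.

\bibitem[GS97]{GS97} V.~Guba and M.~Sapir. Diagram groups. \emph{Mem. Amer. Math. Soc.}, 130(620), 1997.

\bibitem[GS06]{GS06} V.~Guba and M.~Sapir. Diagram groups are totally orderable. \emph{J. Pure Appl. Algebra}, 205:48--73, 2006. arXiv:math/0305153.

\bibitem[HW08]{HW} F.~Haglund and D.~Wise. Special cube complexes. \emph{Geom. Funct. Anal.}, 17:1551--1620, 2008.

\bibitem[LS77]{LS} R.~Lyndon and P.~Schupp. \emph{Combinatorial group theory}. Springer, 1977.

\bibitem[Mos19]{Mos} J.~Mostovoy. The pure cactus group is residually nilpotent. \emph{Arch. Math.}, 113:229--235, 2019.

\bibitem[Tar26]{Tar} M.~Tarocchi. Conjugacy and period in symmetric diagram groups. arXiv:2610.05255, 2026.

\end{thebibliography}
}

\end{document}
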